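\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\acc}{\rightsquigarrow}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\gn}{{\sim}}
\newcommand{\tile}{\mathsf{tile}}
\newcommand{\Tile}{\mathsf{Tile}}
\newcommand{\done}{\mathsf{done}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\Hor}{\mathit{Hor}}
\newcommand{\Ver}{\mathit{Ver}}

\title{Epistemic Updates and Common Knowledge\\ on an Intuitionistic Base}
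\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurz and Palmigiano axiomatized IEAK, the intuitionistic logic of epistemic actions and knowledge, without common knowledge. We extend their relational completeness theorem to the language with common knowledge and its dual, for arbitrary groups of agents and arbitrary action structures, over both IK and MIPC. The calculus is Hilbert-style and has an $\omega$-rule. We prove that an infinitary rule is unavoidable: validity is $\Pi^1_1$-complete over IK for any number of agents, and over MIPC for two or more. The lower bound needs neither actions nor diamonds. As an application, the intuitionistic temporal logic of persistent posets is not recursively enumerable, which answers a question of Boudou, Di\'eguez and Fern\'andez-Duque.
\end{abstract}

\section{Introduction}

Common knowledge is what makes the logic of epistemic actions of Baltag, Moss and Solecki more expressive than the static logic underlying it. On a classical base, the logic remains decidable and has a finitary axiomatization \cite{BMS}. Building on \cite{MPS}, Kurz and Palmigiano \cite{KP} dualized the product update and obtained an intuitionistic counterpart, IEAK, of the fragment \emph{without} common knowledge. Their main theorem \cite[Section 4.4]{KP} states that IEAK is sound and complete for the relational models of Fischer Servi's logic IK, and likewise for those of Prior's MIPC. Its proof eliminates the dynamic modalities, a method which does not extend to common knowledge.

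The present paper removes this restriction, and determines the cost of doing so. We define a calculus IEAKC, in an IK version and an MIPC version, and prove the following.
\begin{itemize}
\item IEAKC is sound and complete for relational models, in the language of IEAK expanded with a common knowledge operator $C_B$ and its dual $\hat C_B$ for every group $B$ (Theorem \ref{th:completeness}).
\item Validity is $\Pi^1_1$-complete, with the sole exception of single-agent MIPC, where it is decidable (Theorem \ref{th:complexity}). Outside that case, no calculus with a recursively enumerable set of theorems can replace IEAKC.
\end{itemize}

Let us explain informally (a) the obstacle to completeness, and (b) the source of the lower bound. As to (a), the usual canonical model asks for a successor of a theory which contains one infinite set of formulas and avoids another. There is no evident way to make such a successor closed under an $\omega$-rule as well. We therefore describe all the states reachable from a given one inside a \emph{single} theory, by letting proposition letters act as names. This is the purpose of the two naming rules of IEAKC.

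As to (b), the Fischer Servi conditions make it possible to transport a whole intuitionistic truth value along an accessibility relation. Since finitely generated Heyting algebras can be infinite, finitely many letters can then hold an unbounded counter. We use two counters to visit the positions of a grid, and read the tile at each position off the intuitionistic order. The transport can be expressed with boxes alone, because every truth value can be coded by negated letters.

\bigskip
The closest earlier results concern static languages. Intuitionistic common knowledge was axiomatized by J\"ager and Marti \cite{JM}, without diamonds, on frames satisfying ${\leq}\circ R\subseteq R$. Zenger \cite{Zen} treats the reflexive, S4 and S5 versions of that logic as well, and proves that all of them are decidable in exponential time. Our lower bound holds in the same language, so the difference lies entirely in the frames. Pacheco \cite{Pac} gives a labelled non-wellfounded calculus for the constructive $\mu$-calculus and sketches its adaptation to IK; that language has no epistemic actions. For one transitive relation, IK4 and IS4 are decidable \cite{GKMS}. The decidability of the temporal logic of persistent posets was left open in \cite{BDF,BBDF}. Its recursive enumerability is asked in \cite[Question 2]{Jungle}, where it is noted that the classical non-axiomatizability proofs do not carry over in an obvious way.

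Several of our tools are adapted from elsewhere. Infinitary rules applied inside contexts are due to Goldblatt \cite{Gol}, and Lemma \ref{lem:extension} is a Rasiowa--Sikorski argument in the style of G\"ornemann \cite{Gor}. The naming rules are modelled on those of hybrid logic \cite{GG}, although we add no nominals to the language. Expanding models, and the lifting argument in Section \ref{app:unravel}, go back to Simpson \cite{Sim}. Numbers are coded by the Rieger--Nishimura ladder, and pairs by points lying below two ladders, as in the undecidability proofs of Shehtman and Chagrov (cf.\ \cite{CZ}).

The paper is organized as follows. Section 2 fixes the language and its models. Section 3 introduces IEAKC and proves completeness. Section 4 proves the lower bound and derives its consequences. Section 5 concludes. The proofs of the auxiliary lemmas, including soundness, are in Section 6, the appendix.

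\section{Preliminaries}

\subsection{Epistemic actions and common knowledge}

Fix a countably infinite set of proposition letters and a finite nonempty set $I$ of agents. Formulas are given by
\[
\phi::= p\mid\bot\mid\phi\wedge\phi\mid\phi\vee\phi\mid\phi\to\phi\mid\Box_a\phi\mid\Diamond_a\phi\mid C_B\phi\mid\hat C_B\phi\mid\dm\alpha\phi,
\]
where $a\in I$ and $\varnothing\neq B\subseteq I$. An \emph{action structure} $\alpha=(K,k,(\acc_a)_{a\in I},\Pre_\alpha)$ consists of a finite set $K$, a designated state $k\in K$, binary relations $\acc_a$ on $K$, and a previously built formula $\Pre_\alpha(j)$ for each $j\in K$. These preconditions count as subformulas of $\dm\alpha\phi$. We write $\Pre(\alpha)$ for $\Pre_\alpha(k)$, and $\alpha_j$ for $\alpha$ with $j$ as its designated state. Besides $\top,\neg,\leftrightarrow$, we use the abbreviations
\[
[\alpha]\phi:=\Pre(\alpha)\to\dm\alpha\phi,\qquad E_B\phi:=\bigwedge_{a\in B}\Box_a\phi,\qquad \hat E_B\phi:=\bigvee_{a\in B}\Diamond_a\phi.
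\]
The first agrees with the semantics of the primitive $[\alpha]$ of \cite{KP}. A formula is \emph{static} if no action structure occurs in it. In the MIPC version, all the relations $\acc_a$ are required to be equivalence relations.

\subsection{Relational models}

We reverse the order used in \cite{KP}, so that propositions are up-sets. An \emph{IK-model} $M=(W,\leq,(R_a)_{a\in I},V)$ is a poset with binary relations $R_a$ and a valuation in up-sets, such that
\begin{itemize}
\item[(F1)] if $x\leq x'$ and $xR_ay$, then $x'R_ay'$ for some $y'\geq y$;
\item[(F2)] if $xR_ay$ and $y\leq y'$, then $x'R_ay'$ for some $x'\geq x$.
\end{itemize}
It is an \emph{MIPC-model} if every $R_a$ is an equivalence relation. The up-sets form a Heyting algebra, with implication $\Rightarrow$, and carry the operations
\[
\Diamond_aX=\{x\mid \exists y\,(xR_ay\text{ and }y\in X)\},\qquad
\Box_aX=\{x\mid \forall x'\geq x\ \forall y\,(x'R_ay\text{ implies }y\in X)\}.
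\]
These interpret the corresponding connectives. Moreover,
\[
\val{C_B\phi}=\bigcap_{n\geq0}\val{E_B^n\phi},\qquad
\val{\hat C_B\phi}=\bigcup_{n\geq0}\val{\hat E_B^n\phi},\qquad
\val{\dm\alpha\phi}_M=\{x\mid (x,k)\in\val\phi_{M^\alpha}\}.
\]
The (possibly empty) \emph{update} $M^\alpha$ has as its points the pairs $(x,j)$ with $x\in\val{\Pre_\alpha(j)}_M$. We put $(x,j)\leq(x',j')$ iff $x\leq x'$ and $j=j'$, and $(x,j)R_a(x',j')$ iff $xR_ax'$ and $j\acc_aj'$. The valuation is inherited from the first coordinate. Since preconditions denote up-sets, $M^\alpha$ is a model of the same kind as $M$. A formula is \emph{valid} if it holds at every point of every model of the kind under consideration.

\subsection{Expanding models}

\begin{definition}
An \emph{expanding model} is given by a poset $T$ of \emph{worlds} and, for each $t\in T$, a set $D_t$ of \emph{individuals} with relations $R_{t,a}$, all increasing with $t$. Its points are the pairs $(t,d)$ with $d\in D_t$. We put $(t,d)\leq(t',d')$ iff $t\leq t'$ and $d=d'$, and $(t,d)R_a(t',d')$ iff $t=t'$ and $dR_{t,a}d'$. The valuation is any valuation in up-sets.
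\end{definition}

Conditions (F1) and (F2) clearly hold. In an expanding model, $C_B\phi$ holds at $(t,d)$ iff $\phi$ holds at $(t',e)$ whenever $t'\geq t$ and $e$ is reachable from $d$ in zero or more steps along the relations $R_{t',a}$, $a\in B$.

\begin{proposition}\label{prop:unravel}
A formula which fails in an IK-model (MIPC-model) fails in an expanding IK-model (MIPC-model).
\end{proposition}

The proof is in Section \ref{app:unravel}. The frames of \cite{KP} satisfy a third condition, which in our notation reads $R_a=({\leq}\circ R_a)\cap(R_a\circ{\geq})$. Expanding models satisfy it, so imposing it does not affect validity.

\section{Intuitionistic EAK with common knowledge}

\subsection{Axiomatization}

The axioms of IEAKC are all instances of intuitionistic tautologies and of the following schemes.

\medskip\noindent\textbf{Knowledge.}
\begin{gather*}
\Box_a(\phi\to\psi)\to(\Box_a\phi\to\Box_a\psi),\qquad \Box_a(\phi\to\psi)\to(\Diamond_a\phi\to\Diamond_a\psi),\qquad\neg\Diamond_a\bot,\\
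\Diamond_a(\phi\vee\psi)\to\Diamond_a\phi\vee\Diamond_a\psi,\qquad(\Diamond_a\phi\to\Box_a\psi)\to\Box_a(\phi\to\psi).
\end{gather*}
The MIPC version also has $\Box_a\phi\to\phi$, \ $\phi\to\Diamond_a\phi$, \ $\Diamond_a\phi\to\Box_a\Diamond_a\phi$ and $\Diamond_a\Box_a\phi\to\Box_a\phi$.

\medskip\noindent\textbf{Reduction} (from \cite[Section 4.1]{KP}).
\begin{align*}
\dm\alpha p&\leftrightarrow\Pre(\alpha)\wedge p, &
\dm\alpha(\phi\to\psi)&\leftrightarrow\Pre(\alpha)\wedge(\dm\alpha\phi\to\dm\alpha\psi),\\
\dm\alpha(\phi\wedge\psi)&\leftrightarrow\dm\alpha\phi\wedge\dm\alpha\psi, &
\dm\alpha\Diamond_a\phi&\leftrightarrow\Pre(\alpha)\wedge\textstyle\bigvee\{\Diamond_a\dm{\alpha_j}\phi\mid k\acc_aj\},\\
\dm\alpha(\phi\vee\psi)&\leftrightarrow\dm\alpha\phi\vee\dm\alpha\psi, &
\dm\alpha\Box_a\phi&\leftrightarrow\Pre(\alpha)\wedge\textstyle\bigwedge\{\Box_a[\alpha_j]\phi\mid k\acc_aj\},\\
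\dm\alpha\bot&\leftrightarrow\bot.
\end{align*}

\noindent\textbf{Fixed points.}\quad $C_B\phi\to\phi\wedge E_BC_B\phi$,\qquad $\phi\vee\hat E_B\hat C_B\phi\to\hat C_B\phi$.

\medskip
The basic rules are modus ponens, necessitation for $\Box_a$, and monotonicity for $\dm\alpha$: from $\phi\to\psi$ infer $\dm\alpha\phi\to\dm\alpha\psi$. The last one provides replacement of equivalents under $\dm\alpha$, which the innermost-first reduction of \cite{KP} also uses.

The remaining rules need some notation. A \emph{string} $\sigma$ is a finite sequence $\alpha^1\cdots\alpha^m$ of action structures. Put
\[
\dm\sigma\phi:=\dm{\alpha^1}\cdots\dm{\alpha^m}\phi,\qquad P_\sigma:=\dm\sigma\top,\qquad[\sigma]\phi:=P_\sigma\to\dm\sigma\phi.
\]
Write $\sigma\approx\sigma'$ if the two strings differ at most in their designated states. Write $\sigma\acc_a\sigma'$ if, in addition, their designated states are $\acc_a$-related in every coordinate. For the empty string, $\varepsilon\acc_a\varepsilon$.

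A \emph{path} $\pi$ is a finite sequence $a_1q_1\cdots a_nq_n$ of alternating agents and letters. Put $\Box_\varepsilon\phi=\Diamond_\varepsilon\phi=\phi$, and
\[
\Box_{\pi aq}\phi:=\Box_\pi\Box_a(q\to\phi),\qquad\Diamond_{\pi aq}\phi:=\Diamond_\pi\Diamond_a(q\wedge\phi).
\]
For a finite set $\Sigma$ of formulas, let
\[
N_\Sigma(\pi):=\Diamond_\pi\top\wedge\bigwedge_{\chi\in\Sigma}(\Diamond_\pi\chi\to\Box_\pi\chi).
\]
This says that, as far as $\Sigma$ can tell, $\pi$ leads to exactly one state.

\begin{definition}
The \emph{meet pairs} $(X;(X_i)_i)$ and the \emph{join pairs} $(Y;(Y_i)_i)$ are the following, where $n$ ranges over $\N$ and $q$ over all letters:
\[
\begin{array}{lll}
\text{(M1)}&X=\Box_\pi[\sigma]C_B\phi,&X_n=\Box_\pi[\sigma]E_B^n\phi;\\[2pt]
\text{(J1)}&Y=\Diamond_\pi\dm\sigma\hat C_B\phi,&Y_n=\Diamond_\pi\dm\sigma\hat E_B^n\phi;\\[2pt]
\text{(M2)}&X=\Box_\pi\Box_a\phi,&X_q=N_\Sigma(\pi aq)\to\Box_{\pi aq}\phi;\\[2pt]
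\text{(J2)}&Y=\Diamond_\pi\Diamond_a\phi,&Y_q=N_\Sigma(\pi aq)\wedge\Diamond_{\pi aq}\phi.
\end{array}
\]
\emph{Contexts} are given by $\Phi::=\sharp\mid\theta\to\Phi\mid\theta\vee\Phi$, where $\theta$ is a formula, and $\Phi(X)$ is the result of substituting $X$ for $\sharp$. A \emph{limit} $(Z;(Z_i)_i)$ is a pair of the form $(\Phi(X);(\Phi(X_i))_i)$ for a meet pair, or of the form $(\Phi(Y\to\theta);(\Phi(Y_i\to\theta))_i)$ for a join pair.
\end{definition}

The further rules of IEAKC are:
\begin{itemize}
\item[] \textbf{$\omega$-rules.} For a limit arising from (M1) or (J1), from all the $Z_n$ infer $Z$.
\item[] \textbf{Naming rules.} For a limit arising from (M2) or (J2), from $Z_q$ infer $Z$, provided that $q$ does not occur in $Z$.
\end{itemize}
The \emph{theorems} form the least set containing the axioms and closed under the rules. The following two facts are proved in Section \ref{app:derived}.

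\begin{fact}\label{fct:strings}
The reduction axioms remain theorems when $\alpha$ and $\Pre(\alpha)$ are replaced with $\sigma$ and $P_\sigma$, and the $\alpha_j$ with the strings $\sigma'$ such that $\sigma\acc_a\sigma'$. Also, $\dm\sigma\phi\leftrightarrow P_\sigma\wedge[\sigma]\phi$ and $P_{\sigma\alpha}\leftrightarrow\dm\sigma\Pre(\alpha)$ are theorems.
\end{fact}

\begin{fact}\label{fct:paths}
Provably, $\Box_\pi$ is a normal box, $\Diamond_\pi$ is monotone and preserves $\vee$ and $\bot$, and
\[
\Box_\pi\phi\wedge\Diamond_\pi\psi\to\Diamond_\pi(\phi\wedge\psi),\qquad(\Diamond_\pi\phi\to\Box_\pi\psi)\to\Box_\pi(\phi\to\psi).
\]
\end{fact}

\subsection{The canonical model}

A \emph{theory} is a set of formulas containing the theorems and closed under modus ponens. It is \emph{closed} if, for every limit, it contains $Z$ whenever it contains all the $Z_i$. The set of theorems is closed, because each formula omits some letter. A closed theory $\Gamma$ is \emph{saturated} if it is prime (in particular, $\bot\notin\Gamma$) and, for every join pair with $Y\in\Gamma$, contains some $Y_i$.

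\begin{lemma}\label{lem:extension}
If $\Delta$ is a closed theory and $\phi\to\psi\notin\Delta$, then there is a saturated $\Gamma\supseteq\Delta$ with $\phi\in\Gamma$ and $\psi\notin\Gamma$.
\end{lemma}

The proof is in Section \ref{app:extension}.

\begin{definition}
For a finite set $\Sigma$ of formulas, $M_\Sigma$ is the following expanding model. Its worlds are the saturated theories, ordered by inclusion. The set $D_\Gamma$ consists of the paths $\pi$ such that $N_\Sigma(\pi')\in\Gamma$ for every initial subpath $\pi'$ of $\pi$, including $\pi$ itself. In the IK version, $R_{\Gamma,a}$ consists of the pairs $(\pi,\pi aq)$ with $\pi aq\in D_\Gamma$. In the MIPC version, it is the equivalence relation on $D_\Gamma$ generated by these pairs. Put
\[
|\phi|:=\{(\Gamma,\pi)\mid\pi\in D_\Gamma,\ \Box_\pi\phi\in\Gamma\},\qquad
\|\phi\|:=\{(\Gamma,\pi)\mid\pi\in D_\Gamma,\ \Diamond_\pi\phi\in\Gamma\},
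\]
and let $V(p):=|p|$.
\end{definition}

Note that $\varepsilon\in D_\Gamma$. Both $|\phi|$ and $\|\phi\|$ are up-sets, monotone with respect to provable implication. Since $\Diamond_\pi\top\in\Gamma$ for $\pi\in D_\Gamma$, Fact \ref{fct:paths} gives $|\phi|\subseteq\|\phi\|$. Call $\phi$ \emph{sharp} if equality holds. Every member of $\Sigma$ is sharp.

\begin{lemma}\label{lem:canonical}
In $M_\Sigma$:
\begin{enumerate}
\item $|\cdot|$ preserves finite meets and $\|\cdot\|$ preserves finite joins. Hence $|\cdot|$ preserves finite joins of sharp formulas.
\item If $\phi$ is sharp, then $|\phi\to\psi|=|\phi|\Rightarrow|\psi|$.
\item $\Box_a|\phi|\subseteq|\Box_a\phi|$ and $\|\Diamond_a\phi\|\subseteq\Diamond_a\|\phi\|$.
\item The first inclusion in item 3 is an equality if $\Box_a\phi$ is sharp, and the second if $\Diamond_a\phi$ is sharp.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Use Fact \ref{fct:paths} and primeness. For sharp $\phi,\psi$ we have $|\phi|\cup|\psi|\subseteq|\phi\vee\psi|\subseteq\|\phi\vee\psi\|=|\phi|\cup|\psi|$.

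2. The inclusion from left to right holds by normality of $\Box_\pi$. If $\Box_\pi(\phi\to\psi)\notin\Gamma$, then $\Diamond_\pi\phi\to\Box_\pi\psi\notin\Gamma$ by Fact \ref{fct:paths}. Lemma \ref{lem:extension} gives $\Gamma'\supseteq\Gamma$ such that $(\Gamma',\pi)$ lies in $\|\phi\|=|\phi|$ but not in $|\psi|$.

3. Let $\pi\in D_\Gamma$ and $\Box_\pi\Box_a\phi\notin\Gamma$. By closure under (M2), $N_\Sigma(\pi aq)\to\Box_{\pi aq}\phi\notin\Gamma$ for some $q$. Lemma \ref{lem:extension} gives $\Gamma'\supseteq\Gamma$ with $\pi aq\in D_{\Gamma'}$ and $(\Gamma',\pi aq)\notin|\phi|$. So $(\Gamma,\pi)\notin\Box_a|\phi|$. If instead $\Diamond_\pi\Diamond_a\phi\in\Gamma$, saturation for (J2) gives $q$ with $\pi aq\in D_\Gamma$ and $(\Gamma,\pi aq)\in\|\phi\|$.

4. The formulas $\Box_\pi\Box_a\chi\to\Box_{\pi aq}\chi$ and $\Diamond_{\pi aq}\chi\to\Diamond_\pi\Diamond_a\chi$ are theorems. Taking $\chi=\phi$ settles the IK version. In the MIPC version, let $\chi$ be $\Box_a\phi$ or $\Diamond_a\phi$, and assume it sharp. Both $\chi\to\Box_a\chi$ and $\Diamond_a\chi\to\chi$ are theorems (Section \ref{app:derived}). Hence, for $\pi aq\in D_\Gamma$, the point $(\Gamma,\pi)$ lies in $|\chi|=\|\chi\|$ iff $(\Gamma,\pi aq)$ does. So this up-set is a union of $R_a$-classes. The claim follows, since $|\Box_a\phi|\subseteq|\phi|$ and $\|\phi\|\subseteq\|\Diamond_a\phi\|$.
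\end{proof}

\subsection{Soundness and completeness for IEAKC}

\begin{proposition}\label{prop:soundness}
Every theorem of IEAKC is valid in all IK-models (MIPC-models).
\end{proposition}

The proof is in Section \ref{app:soundness}.

\begin{theorem}\label{th:completeness}
A formula is a theorem of IEAKC iff it is valid in all IK-models (MIPC-models).
\end{theorem}

\begin{proof}
Let $\phi_0$ be a non-theorem. Define finite sets $\Cl(\sigma,\phi)$ by recursion on $\phi$. The set $\Cl(\sigma,\phi)$ contains $(\sigma',\phi)$ for all $\sigma'\approx\sigma$. If $\phi=\dm\alpha\psi$, it also includes $\Cl(\sigma\alpha,\psi)$ and all the sets $\Cl(\sigma,\Pre_\alpha(j))$. Otherwise it also includes $\Cl(\sigma,\psi)$ for the immediate subformulas $\psi$ of $\phi$. Let $\Sigma$ consist of
\[
P_\sigma,\quad\dm\sigma\phi,\quad\Diamond_a\dm\sigma\phi,\quad\Box_a[\sigma]\phi\qquad\text{for }(\sigma,\phi)\in\Cl(\varepsilon,\phi_0)\text{ and }a\in I.
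\]
We work in $M_\Sigma$, and call $\chi$ \emph{correct} if $|\chi|=\val\chi$. By soundness, correctness is invariant under provable equivalence.

\medskip\noindent\emph{Claim.} If $(\sigma,\phi)\in\Cl(\varepsilon,\phi_0)$ and $P_{\sigma'}$ is correct for all $\sigma'\approx\sigma$, then $\dm\sigma\phi$ is correct.

\medskip
We use induction on $\phi$, for all strings at once. Suppose that $\phi$ is a letter or $\bot$, or has main connective $\wedge,\vee,\to,\Box_a$ or $\Diamond_a$. Rewrite $\dm\sigma\phi$ by Fact \ref{fct:strings}. Every disjunct, every antecedent and every formula headed by $\Box_a$ or $\Diamond_a$ introduced by this rewriting belongs to $\Sigma$, as do the arguments of the diamonds. So Lemma \ref{lem:canonical} and the induction hypothesis apply.

Let $\phi=\dm\alpha\psi$. For $\sigma'\approx\sigma$ and any state $j$, the formula $P_{\sigma'\alpha_j}$ is equivalent to $\dm{\sigma'}\Pre_\alpha(j)$, which is correct by the induction hypothesis. So the induction hypothesis applies to $(\sigma\alpha,\psi)$, as required.

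Let $\phi=C_B\psi$. Consider families $U=(U_\tau)_{\tau\approx\sigma}$ of up-sets, ordered coordinatewise, and the monotone operator
\[
(\mathbf EU)_\tau:=\val{P_\tau}\Rightarrow\bigcap\{\Box_aU_{\tau'}\mid a\in B,\ \tau\acc_a\tau'\}.
\]
Write $\val{[\cdot]\chi}$ for the family $(\val{[\tau]\chi})_\tau$, and similarly for $|[\cdot]\chi|$. Fact \ref{fct:strings} and Lemma \ref{lem:canonical} give, for every $\chi$,
\[
\mathbf E\val{[\cdot]\chi}=\val{[\cdot]E_B\chi},\qquad\mathbf E|[\cdot]\chi|\subseteq|[\cdot]E_B\chi|.
\]
The inclusion is an equality for $\chi=\phi$, since $\Box_a[\tau]\phi\in\Sigma$. By the induction hypothesis and Lemma \ref{lem:canonical}(2), $|[\cdot]\psi|=\val{[\cdot]\psi}$. Put $U=|[\cdot]\phi|$. The fixed point axiom gives $U\subseteq\val{[\cdot]\psi}$ and $U\subseteq\mathbf EU$. Hence, for all $n$,
\[
U\subseteq\mathbf E^n\val{[\cdot]\psi}=\val{[\cdot]E_B^n\psi}\subseteq|[\cdot]E_B^n\psi|.
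\]
By closure under (M1), the intersection over $n$ of the last terms is contained in $U$. Thus $U=\bigcap_n\val{[\cdot]E^n_B\psi}=\val{[\cdot]\phi}$. So $[\sigma]\phi$ is correct, and hence so is $\dm\sigma\phi$.

Let $\phi=\hat C_B\psi$. Put $(\mathbf FU)_\tau:=\val{P_\tau}\cap\bigcup\{\Diamond_aU_{\tau'}\mid a\in B,\ \tau\acc_a\tau'\}$. Then, for every $\chi$,
\[
\mathbf F\val{\dm\cdot\chi}=\val{\dm\cdot\hat E_B\chi},\qquad\|\dm\cdot\hat E_B\chi\|\subseteq\mathbf F\|\dm\cdot\chi\|.
\]
The inclusion is an equality for $\chi=\phi$, since $P_\tau$ and $\Diamond_a\dm\tau\phi$ are sharp. Put $U=\|\dm\cdot\phi\|=|\dm\cdot\phi|$. The fixed point axiom gives $U\supseteq\|\dm\cdot\psi\|=\val{\dm\cdot\psi}$ and $U\supseteq\mathbf FU$. Hence
\[
U\supseteq\mathbf F^n\val{\dm\cdot\psi}=\val{\dm\cdot\hat E_B^n\psi}\supseteq\|\dm\cdot\hat E_B^n\psi\|.
\]
By saturation for (J1), the union over $n$ of the last terms contains $U$. So $U=\val{\dm\cdot\phi}$, and the claim is proved.

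\medskip
Since $P_\varepsilon=\top$ is correct, so is $\phi_0$. Lemma \ref{lem:extension}, applied to the set of theorems and to $\top\to\phi_0$, gives a saturated $\Gamma$ with $\phi_0\notin\Gamma$. Then $\phi_0$ fails at $(\Gamma,\varepsilon)$.
\end{proof}

\section{The complexity of validity}

A \emph{tile set} consists of a set $\{0,\dots,N\}$ and two binary relations $\Hor,\Ver$ on it. A \emph{tiling} is a map $F:\N^2\to\{0,\dots,N\}$ such that
\[
(F(m,n),F(m+1,n))\in\Hor,\qquad(F(m,n),F(m,n+1))\in\Ver\qquad\text{for all }m,n.
\]
It is \emph{recurrent} if $F(m,0)=0$ for infinitely many $m$. The existence of a tiling is undecidable \cite{Ber}, and the existence of a recurrent tiling is $\Sigma^1_1$-complete \cite{Har}. Fix a tile set and a group $B$ of one or two agents.

\subsection{Transporting truth values}

In an expanding model, let $H_t$ be the Heyting algebra of up-sets of $\{t'\mid t'\geq t\}$. The \emph{value} of $\phi$ at $(t,d)$ is the set of those $t'\geq t$ such that $\phi$ holds at $(t',d)$. Values of propositional compounds are computed in $H_t$, and the restriction maps $H_t\to H_{t'}$, for $t\leq t'$, are homomorphisms.

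Fix a letter $r$. The \emph{cell} of a letter $p\neq r$ is the formula
\[
p^\circ:=\neg r\vee\neg\neg r\vee\neg p.
\]
For letters $p,p'$, put $\cpy_a(p,p'):=(\neg p\to\Box_a\neg p')\wedge(\neg\neg p\to\Box_a\neg\neg p')$.

\begin{fact}\label{fct:copy}
If $\cpy_a(r,r)$ and $\cpy_a(p,p')$ hold at $(t,d)$, and $dR_{t,a}e$, then the value of $p^\circ$ at $(t,d)$ equals the value of $p'^\circ$ at $(t,e)$.
\end{fact}

\begin{proof}
Let $X$ be the value of $\neg p$ at $(t,d)$, and $X'$ that of $\neg p'$ at $(t,e)$. By assumption, $X\subseteq X'$ and $\neg X\subseteq\neg X'$. So $X'\subseteq\neg\neg X'\subseteq\neg\neg X=X$. The same argument applies to $\neg r$.
\end{proof}

\subsection{The tiling formula}

We use the following cells, of pairwise distinct letters. The \emph{parameters} are $g,h,k_0,\dots,k_N$ and a 6-tuple $o$. There are two \emph{registers} $z^i=(x^i,y^i)$, $i=1,2$, each a pair of 6-tuples. For 6-tuples $x=(x_0,\dots,x_5)$ and $y$ of formulas, let $x\equiv y$ be $\bigwedge_{i<6}(x_i\leftrightarrow y_i)$. Write $\gn\phi$ for $\phi\to g$, and define
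\begin{align*}
Sx&:=(x_1,\ x_2,\ x_2\to x_0\vee x_1,\ x_4,\ x_5,\ x_5\to x_3\vee x_4),\\
\tile_\kappa(x,y)&:=x_1\wedge x_2\wedge y_4\wedge y_5\to x_0\vee y_3\vee k_\kappa,\\
\done(x)&:=x_1\wedge x_2\to x_0\vee h,\\
\Next((x,y),(x',y'))&:=(x\equiv y\ \wedge\ x'\equiv Sx\ \wedge\ y'\equiv o)\vee(\gn(x\equiv y)\ \wedge\ x'\equiv x\ \wedge\ y'\equiv Sy).
\end{align*}
Let $\Tile(x,y)$ be the conjunction of $g\vee\bigvee_\kappa\tile_\kappa(x,y)$ and of the formulas
\begin{align*}
&\gn(\tile_\kappa(x,y)\wedge\tile_{\kappa'}(Sx,y))\quad\text{for }(\kappa,\kappa')\notin\Hor,\\
&\gn(\tile_\kappa(x,y)\wedge\tile_{\kappa'}(x,Sy))\quad\text{for }(\kappa,\kappa')\notin\Ver.
\end{align*}
The tuple $S^mo$ stands for the number $m$. The formula $\Next$ runs through the pairs $(m,n)$ with $n\leq m$ in lexicographic order. We denote these pairs by
\[
\zeta_0=(0,0),\quad\zeta_1=(1,0),\quad\zeta_2=(1,1),\quad\zeta_3=(2,0),\quad\dots
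\]

A \emph{move} $(a,i,j)$ specifies that $a$-steps copy register $i$ into register $j$. If $B=\{a\}$, the only move is $(a,2,1)$. If $B=\{a,b\}$, the moves are $(a,1,1)$ and $(b,2,2)$. A register is a \emph{source} if its index is the middle entry of a move. In both cases register 2 is a source, and so is register $3-j$ for every move $(a,i,j)$.

Let $\Loc$ be the conjunction of the following formulas, with (L1) and (L2) taken for every move $(a,i,j)$, and the others for $i=1,2$.
\begin{itemize}
\item[(L1)] $\cpy_a(p,p)$, for $p=r$ and for the letter $p$ of each parameter; and $\cpy_a(p,p')$, for the letter $p$ of each cell of $z^i$ and the letter $p'$ of the corresponding cell of $z^j$.
\item[(L2)] $\gn\Box_a\gn\Next(z^j,z^{3-j})$.
\item[(L3)] $\Tile(x^i,y^i)$, \ $\Tile(y^i,x^i)$ \ and \ $\gn(Sx^i\equiv y^i)$.
\item[(L4)] $\Next(z^1,z^2)\vee\Next(z^2,z^1)$.
\item[(L5)] $\done(Sx^i)\to\done(x^i)\vee g$ \ and \ $\done(x^i)\to\done(Sx^i)\vee\tile_0(x^i,o)\vee g$.
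\item[(L6)] $\gn\gn\done(x^i)$ \ and \ $\gn C_B(\done(x^1)\vee g)$.
\end{itemize}
Finally, put
\[
\Init:=x^1\equiv o\ \wedge\ y^1\equiv o\ \wedge\ x^2\equiv So\ \wedge\ y^2\equiv o,\qquad\Theta:=\gn(\Init\wedge C_B\Loc).
\]
The formula $\Theta$ is static and contains neither $\Diamond_a$ nor $\hat C_B$. The role of (L4)--(L6) is to express recurrence even when the relations are symmetric, so that $C_B$ cannot distinguish forward steps from backward ones.

\subsection{From countermodels to tilings}

\begin{proposition}\label{prop:totiling}
If $\Theta$ fails in an IK-model, then there is a recurrent tiling.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:unravel}, there is a point $(t_0,d_0)$ of an expanding model at which $\Init\wedge C_B\Loc$ holds and $g$ fails. We only consider worlds $t\geq t_0$. Call $t$ \emph{live} if $g$ fails at $(t,d_0)$. Call $d$ \emph{reachable} at $t$ if it is reachable from $d_0$ along the relations $R_{t,a}$, $a\in B$. In that case $\Loc$ holds at $(t,d)$. By (L1) and Fact \ref{fct:copy}, each parameter then has the same value at $(t,d)$ as at $(t,d_0)$.

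Let $\nu_m$ be the value of $S^mo$ at $(t_0,d_0)$. We use the same symbol for its restrictions to later worlds. Expressions such as $\tile_\kappa(\nu_m,\nu_n)$ thus denote up-sets of worlds. A reachable individual $d$ \emph{carries} $(m,n)$ in register $i$ at $t$ if $z^i$ has the value $(\nu_m,\nu_n)$ at $(t,d)$. This property persists to later worlds. Call a property of worlds \emph{dense} if every live world lies below a live world having it.

\medskip\noindent\emph{Claim 1.} For each $l\geq1$, the following is dense: each of $\zeta_0,\dots,\zeta_l$ is carried by an individual reachable in at most $l$ steps, and $\zeta_l$ is so carried in a source register.

\medskip
For $l=1$ this follows from $\Init$. Suppose that it holds for $l$ at a live world $t$, with $d$ carrying $\zeta_l=(m,n)$ in the source register of the move $(a,i,j)$. By (L2), $\Box_a\gn\Next(z^j,z^{3-j})$ fails at $(t,d)$. So there are $t'\geq t$ and $e$ with $dR_{t',a}e$ such that $\Next(z^j,z^{3-j})$ holds at $(t',e)$ and $g$ fails there. Thus $t'$ is live. By Fact \ref{fct:copy}, $e$ carries $(m,n)$ in register $j$.

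If $n=m$, the second disjunct of $\Next$ would imply $g$. So the first holds, and $e$ carries $(m+1,0)$ in register $3-j$. If $n<m$, the earlier pair $(m-1,n)$ is carried, so (L3) gives $\gn(\nu_m\equiv\nu_n)$ at $t'$. Then the first disjunct would imply $g$. So the second holds, and $e$ carries $(m,n+1)$ in register $3-j$. This proves Claim 1.

By (L3), it follows that $\Tile(\nu_m,\nu_n)$ is dense for \emph{all} $m,n\in\N$.

\medskip\noindent\emph{Claim 2.} For each $n$, the following is dense: $\tile_0(\nu_m,\nu_0)$ holds for some $m\geq n$.

\medskip
Start from any live world. By Claim 1, pass to a later live world at which some $d$ carries $(n,0)$. By the first formula in (L6), pass to a later live world at which $\done(\nu_n)$ holds. By the second, there are a later world $t$ and a finite chain of $B$-steps at $t$, from $d$ to some $e$, such that both $\done(x^1)$ and $g$ fail at $(t,e)$. In particular, $t$ is live. Suppose for a contradiction that $\tile_0(\nu_m,\nu_0)$ fails at $t$ for all $m\geq n$.

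Let $X\subseteq H_t^6$ be the set of values taken by $x^1$ and $x^2$ on this chain, so that $\nu_n\in X$. Call $u,u'\in X$ adjacent if $u'=Su$ or $u=Su'$. By (L4), the two values at one individual are equal or adjacent. By (L1), consecutive individuals share a value. Hence $X$ is connected. Define
\begin{align*}
X_0&:=\{\nu_m\mid m\geq n\text{ and }\nu_n,\dots,\nu_m\in X\},\\
X_1&:=\{u\mid\text{for some }s\geq0,\ \ u,Su,\dots,S^su\in X\text{ and }S^su\in X_0\}.
\end{align*}
The formulas in (L5) hold at $t$ for every member of $X$. By the second of them and our supposition, $\done(u)$ holds at $t$ for all $u\in X_0$. By the first, it then holds for all $u\in X_1$.

Now let $u\in X_1$, with witness $s$, and let $u'\in X$ be adjacent to $u$. If $Su'=u$, then $u'\in X_1$, with witness $s+1$. If $u'=Su$ and $s>0$, then $u'\in X_1$, with witness $s-1$. If $u'=Su$ and $s=0$, then $u'\in X_0$. By connectedness, $X_1=X$. This contradicts the failure of $\done(x^1)$ at $(t,e)$, and proves Claim 2.

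\medskip
Choose a chain $t_0\leq t_1\leq\cdots$ of live worlds which meets each of these countably many dense properties. They are all upward persistent. Let $F(m,n)$ be the least $\kappa$ such that $\tile_\kappa(\nu_m,\nu_n)$ holds at some $t_s$. Since $\Tile(\nu_m,\nu_n)$ holds at all sufficiently late $t_s$, and $g$ holds at none, $F$ is well defined and is a tiling. By Claim 2, it is recurrent.
\end{proof}

\subsection{From tilings to countermodels}

\begin{proposition}\label{prop:tomodel}
If there is a recurrent tiling, then $\Theta$ fails in an expanding model. This is an MIPC-model if $|B|=2$, and its relation $R_a$ is a function if $B=\{a\}$.
\end{proposition}

\begin{proof}
Let $F$ be a tiling, and let $m_0<m_1<\cdots$ satisfy $F(m_s,0)=0$. We first treat the cells as if they were letters, and construct a model in which (L2)--(L6) hold. We then realize the cells.

\medskip\noindent\emph{The worlds.} Let $U$ have the elements $\lambda_m,\rho_m,u_{m,n},v_m,w_s$, for $m,n,s\in\N$. Its order is generated by
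\begin{gather*}
\lambda_m<\lambda_n\ \text{ and }\ \rho_m<\rho_n\quad\text{for }n\leq m-2,\qquad u_{m,n}<\lambda_m,\qquad u_{m,n}<\rho_n,\qquad v_m<\lambda_m,\\
w_s<w_{s+1},\qquad w_s<u_{m,n},\qquad w_s<v_m\quad\text{for }m>m_s.
\end{gather*}
Let $A_m:=\{t\mid t\nleq\lambda_m\}$ and $A'_m:=\{t\mid t\nleq\rho_m\}$, and put
\[
\nu_m:=(A_m,A_{m+1},A_{m+2},A'_m,A'_{m+1},A'_{m+2}).
\]
Interpret the parameters by the following up-sets:
\[
g=U\setminus\{w_s\mid s\in\N\},\quad h=g\setminus\{v_m\mid m\in\N\},\quad k_\kappa=h\setminus\{u_{m,n}\mid F(m,n)\neq\kappa\},\quad o=\nu_0.
\]

For $t\in U$, the set $\{n\mid t\leq\lambda_n\}$ is $\varnothing$, or $\N$, or $J_m:=\{m\}\cup\{n\mid n\leq m-2\}$ for some $m$. It equals $J_m$ exactly when $t$ is $\lambda_m$, $v_m$ or some $u_{m,n}$. Among these sets, only $J_{m+3}$ contains $m$ and $m+1$ but not $m+2$. Hence $A_{m+2}\Rightarrow(A_m\cup A_{m+1})$ fails exactly at the points below $\lambda_{m+3}$, that is, it equals $A_{m+3}$. The same holds for the $A'_m$, so
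\[
S\nu_m=\nu_{m+1}.
\]
Also, only $J_m$ contains $m$ but neither $m+1$ nor $m+2$. Together with the analogue for the $\rho_n$, this shows that at $w_s$:
\begin{equation}\label{eq:tests}
\begin{array}{ll}
\tile_\kappa(\nu_m,\nu_n)\text{ holds}&\text{iff }\ u_{m,n}\in k_\kappa,\ \text{ iff }\ F(m,n)=\kappa;\\[2pt]
\done(\nu_m)\text{ holds}&\text{iff }\ w_s\nleq v_m,\ \text{ iff }\ m\leq m_s;\\[2pt]
\nu_m\equiv\nu_n\text{ holds}&\text{iff }\ m=n.
\end{array}
\end{equation}
For the last line, note that if $m<n$, then $\lambda_m\in A_n\setminus A_m$. It follows that $\gn(\nu_m\equiv\nu_n)$ holds everywhere when $m\neq n$. Identifying each pair $(m,n)$ with $(\nu_m,\nu_n)$, we get that $\Next(\zeta_l,\zeta_{l+1})$ holds everywhere.

\medskip\noindent\emph{The individuals.} Every world has domain $\N$, and the relations do not depend on the world. The registers of the individual $e$ hold $\zeta_e$ and $\zeta_{e+1}$.
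\begin{itemize}
\item If $B=\{a\}$, register 1 holds $\zeta_e$ and register 2 holds $\zeta_{e+1}$. Let $R_a$ be the successor function.
\item If $B=\{a,b\}$, register 1 holds the pair with even index and register 2 the pair with odd index. Let $R_a$ relate the individuals with the same pair in register 1, and $R_b$ those with the same pair in register 2.
\end{itemize}
Other agents get the identity relation. In both cases, each move copies the register that it should, $\Init$ holds at the individual $0$, and every $e'\geq e$ is reachable from $e$.

Formula (L4) holds everywhere. Formulas (L2), (L3), (L5) and (L6) hold trivially where $g$ does, so we check them at the worlds $w_s$. For (L2), suppose that $e$ holds $\zeta_l$ in the source register of $(a,i,j)$. Then the individual $l$ is an $a$-successor of $e$, and holds $\zeta_l$ in register $j$ and $\zeta_{l+1}$ in register $3-j$. Formulas (L3) and (L5) follow from \eqref{eq:tests}, because $F$ is a tiling, the registers hold pairs $(m,n)$ with $n\leq m$, and $F(m_s,0)=0$. The first formula in (L6) holds because the $m_s$ are unbounded. The second holds because from each individual we can reach one with $x^1=\nu_m$ for some $m>m_s$.

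\medskip\noindent\emph{Realizing the cells.} Add to $U$ new maximal worlds $\ast$ and $\mu_t$, for $t\in U$. Put every world of $U$ below $\ast$, and put $t'\in U$ below $\mu_t$ iff $t'\leq t$. Let $r$ hold exactly at the world $\ast$. Then $\neg r\vee\neg\neg r$ holds exactly at the new worlds.

If the cell $p^\circ$ was assigned the up-set $X\subseteq U$ at the individual $e$, let $p$ hold for $e$ exactly at the worlds $\mu_t$ with $t\notin X$. For $t\in U$, the formula $\neg p$ then holds at $(t,e)$ iff $t\in X$. So $p^\circ$ holds for $e$ exactly on $X$ and at the new worlds. By induction, every formula built from cells with $\wedge,\vee,\to,\Box_a,C_B$ holds at the new worlds, and keeps its previous truth value at the old ones. Hence (L2)--(L6) still hold everywhere. So does (L1), since cells assigned the same up-set have letters with the same valuation. Thus $\Theta$ fails at $(w_0,0)$.
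\end{proof}

\subsection{Consequences}

\begin{theorem}\label{th:complexity}
Validity is $\Pi^1_1$-complete over IK-models for every $I$, and over MIPC-models whenever $|I|\geq2$. Hardness already holds for static formulas whose only modalities are $C_B$ and the $\Box_a$, $a\in B$, with $|B|=1$ and $|B|=2$ respectively. For $|I|=1$, validity over MIPC-models is decidable.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:totiling} and \ref{prop:tomodel}, the formula $\Theta$, which is computable from the tile set, is valid iff there is no recurrent tiling. This proves hardness. By Theorem \ref{th:completeness}, a formula is valid iff it belongs to every set that contains the axioms and is closed under the rules. This is a $\Pi^1_1$ condition.

For $I=\{a\}$, the operators $C_I$ and $\hat C_I$ coincide with $\Box_a$ and $\Diamond_a$ in every MIPC-model. The reduction axioms then translate each formula effectively into the language of MIPC, which is decidable \cite{Ono}.
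\end{proof}

In the $\Pi^1_1$-complete cases the finite model property fails, since validity in finite models is co-recursively enumerable. Decidability cannot be recovered by weakening the principles governing $C_B$, either.

\begin{corollary}\label{cor:undecidable}
Let $L$ be a set of formulas closed under modus ponens. Suppose that $L$ contains all instances of intuitionistic tautologies, all IK-valid static formulas without $C$ and $\hat C$, and all formulas $C_B\phi\to E_B^n\phi$. If all static members of $L$ are IK-valid, or if $|I|\geq2$ and they are all MIPC-valid, then $L$ is undecidable.
\end{corollary}

\begin{proof}
Take $|B|=1$ in the first case and $|B|=2$ in the second. Let $\Loc^-$ be the conjunction of (L1)--(L3), and put $\Theta^-:=\gn(\Init\wedge C_B\Loc^-)$. If there is a tiling, the construction of Proposition \ref{prop:tomodel}, with $m_s=s$, refutes $\Theta^-$; recurrence was only used for (L5). So $\Theta^-\notin L$.

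If there is no tiling, then by K\"onig's lemma some square $\{0,\dots,m\}^2$ has none. We may take $m\geq 1$. Let $\zeta_l=(m,m)$. The proof of Claim 1 up to $l$ only uses $\Init$, and $\Loc^-$ at individuals reachable in at most $l$ steps. It yields a live world satisfying $\Tile(\nu_i,\nu_j)$ for all $i,j\leq m$, hence a tiling of the square. Therefore $\gn(\Init\wedge\bigwedge_{n\leq l}E_B^n\Loc^-)$ is IK-valid and belongs to $L$. It follows that $\Theta^-\in L$.
\end{proof}

This applies, for instance, to the extension of the multi-agent IK version of IEAK by the usual fixed point axiom and induction rule for $C_B$.

A \emph{persistent poset} \cite{BDF,BBDF} is a poset with a monotone function $f$ such that $f(x)\leq y$ implies $y=f(x')$ for some $x'\geq x$. The logic $\mathsf{ITL^p}$ interprets `next' along $f$, and `henceforth' along all the iterates of $f$.

\begin{corollary}\label{cor:itl}
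$\mathsf{ITL^p}$ is $\Pi^1_1$-hard, already in the language whose only modalities are `next' and `henceforth'. In particular, it is neither decidable nor recursively enumerable.
\end{corollary}

\begin{proof}
Let $I=B=\{a\}$. Models on persistent posets are exactly the IK-models in which $R_a$ is a function. On these, $\Box_a$ is `next' and $C_B$ is `henceforth'. Apply Propositions \ref{prop:totiling} and \ref{prop:tomodel}.
\end{proof}

\section{Conclusion}

The relational completeness theorem for IEAK extends to common knowledge, for all groups and all action structures. Apart from single-agent MIPC, the extension is necessarily infinitary. The proof of the lower bound shows that this is due to the interaction of common knowledge with the Fischer Servi frame conditions, and not to the updates.

We have shown that an infinitary rule is needed, but not that the naming rules are. We do not know whether they can be dropped, or replaced with finitely many axiom schemes. It would also be useful to identify decidable fragments which contain both actions and common knowledge. Since the reduction uses posets of unbounded depth, models of bounded intuitionistic depth are a natural place to start.

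\section{Appendix}

\subsection{Unravelling}\label{app:unravel}

\begin{proof}[Proof of Proposition \ref{prop:unravel}]
Call $f:M'\to M$ a \emph{bounded morphism} if $V'(p)=f^{-1}[V(p)]$ for all $p$, and $f$ maps the set of $\leq$-successors (respectively, $R_a$-successors) of each $x$ onto that of $f(x)$. Then $f^{-1}$ commutes with $\Rightarrow$, $\Box_a$, $\Diamond_a$, unions and intersections. If $f$ preserves and reflects the preconditions of $\alpha$, then $(x,j)\mapsto(f(x),j)$ is a bounded morphism $M'^\alpha\to M^\alpha$. By induction on formulas, for all bounded morphisms at once, $\val\phi_{M'}=f^{-1}[\val\phi_M]$. So it suffices to map an expanding model onto $M$.

Let $\mathfrak c\geq|W|$ be an infinite cardinal, and let $\Lambda$ be a set of greater cardinality. A \emph{chart} is a map $t:D_t\to W$ with the following properties. Its domain is a nonempty prefix-closed set of at most $\mathfrak c$ finite sequences over $I\times\Lambda$. Moreover, $t(d)R_at(d')$ for every \emph{$a$-edge}, that is, for every pair $(d,d')$ in $D_t$ with $d'=d\cdot(a,\lambda)$ for some $\lambda$. A chart is \emph{full} if, whenever $t(d)R_ay$, there is an $a$-edge $(d,d')$ with $t(d')=y$. Every chart extends to a full one, by adding the missing children with unused labels in $\omega$ rounds.

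Let $T$ be the set of full charts, with $t\leq t'$ iff $D_t\subseteq D_{t'}$ and $t(d)\leq t'(d)$ for all $d\in D_t$. Let $R_{t,a}$ be the set of $a$-edges of $D_t$ or, in the MIPC version, the equivalence relation that they generate. Put $f(t,d):=t(d)$, and pull the valuation back along $f$. The map $f$ is monotone and, by fullness, satisfies the condition on $R_a$. It is surjective, since every one-node chart has a full extension.

Finally, let $t(d)\leq y$. Define a chart $t'$ on $D_t$, pointwise above $t$, by recursion on the distance from $d$ in the tree $D_t$. Put $t'(d)=y$. Use (F1) to pass from a node to a child, and (F2) to pass from a node to its parent. Any full extension $t''$ of $t'$ satisfies $t\leq t''$ and $f(t'',d)=y$.
\end{proof}

\subsection{Derived laws}\label{app:derived}

\begin{proof}[Proof of Fact \ref{fct:strings}]
The reduction axiom for implication gives $\dm\alpha\top\leftrightarrow\Pre(\alpha)$, and monotonicity gives $\dm\sigma\phi\to P_\sigma$. The last two assertions follow, as does $P_{\alpha\sigma}\to\Pre(\alpha)$.

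The reduction laws are trivial for the empty string. To pass from $\sigma$ to $\alpha\sigma$, put both sides of the law for $\sigma$ under $\dm\alpha$, and push $\dm\alpha$ inwards with the reduction axioms. Note that $\dm\alpha P_\sigma$ is $P_{\alpha\sigma}$, and that it absorbs the conjuncts $\Pre(\alpha)$ which arise. This gives each law directly, except that for $\Box_a$ we obtain
\[
\dm{\alpha\sigma}\Box_a\phi\leftrightarrow P_{\alpha\sigma}\wedge\bigwedge\{\Box_a[\alpha_j][\sigma']\phi\mid k\acc_aj,\ \sigma\acc_a\sigma'\}.
\]
Here $[\alpha_j][\sigma']\phi$ is equivalent to $\Pre(\alpha_j)\to(P_{\alpha_j\sigma'}\to\dm{\alpha_j\sigma'}\phi)$, and hence to $[\alpha_j\sigma']\phi$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fct:paths}]
Consider a path $aq$ of length one. Normality, monotonicity and preservation of joins are immediate. The first displayed law follows from $\Box_a\chi\wedge\Diamond_a\chi'\to\Diamond_a(\chi\wedge\chi')$, which is a consequence of the second knowledge axiom. The second displayed law is, up to equivalence, the last knowledge axiom for $q\wedge\phi$ and $q\to\psi$.

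All these properties pass to compositions. For example, $\Diamond_\pi\Diamond_{\pi'}\phi\to\Box_\pi\Box_{\pi'}\psi$ implies $\Box_\pi(\Diamond_{\pi'}\phi\to\Box_{\pi'}\psi)$, which implies $\Box_\pi\Box_{\pi'}(\phi\to\psi)$.
\end{proof}

In the MIPC version, $\Box_a\phi$ successively implies $\Diamond_a\Box_a\phi$, $\Box_a\Diamond_a\Box_a\phi$ and $\Box_a\Box_a\phi$. Dually, $\Diamond_a\Diamond_a\phi$ successively implies $\Diamond_a\Box_a\Diamond_a\phi$, $\Box_a\Diamond_a\phi$ and $\Diamond_a\phi$. These are the laws used in Lemma \ref{lem:canonical}(4).

\subsection{The extension lemma}\label{app:extension}

\begin{proof}[Proof of Lemma \ref{lem:extension}]
Call $(\gamma,\delta)$ \emph{separated} if $\gamma\to\delta\notin\Delta$. In that case, for every $\chi$, at least one of $(\gamma\wedge\chi,\delta)$ and $(\gamma,\delta\vee\chi)$ is separated. There are countably many formulas, limits and join pairs. Starting from $(\gamma_0,\delta_0)=(\phi,\psi)$, we treat each of them in turn, passing from a separated pair $(\gamma,\delta)$ to a new one.
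\begin{itemize}
\item For a formula $\chi$, take whichever of the two pairs above is separated.
\item For a limit $(Z;(Z_i)_i)$, take $(\gamma\wedge Z,\delta)$ if it is separated. Otherwise $\gamma\to\delta\vee Z\notin\Delta$. Limits are closed under the context $\gamma\to(\delta\vee\sharp)$, and $\Delta$ is closed. So some $(\gamma,\delta\vee Z_i)$ is separated; take it.
\item For a join pair $(Y;(Y_i)_i)$, take $(\gamma,\delta\vee Y)$ if it is separated. Otherwise $\gamma\to(Y\to\delta)\notin\Delta$. Since $\Delta$ is closed, some $(\gamma\wedge Y_i,\delta)$ is separated; take it.
\end{itemize}
Let $(\gamma_n,\delta_n)_n$ be the resulting sequence, and put $\Gamma:=\{\chi\mid\gamma_n\to\chi\in\Delta\text{ for some }n\}$. This is a theory which includes $\Delta$, contains $\phi$, and contains no $\delta_n$. By the first clause, every formula outside $\Gamma$ provably implies some $\delta_n$, so $\Gamma$ is prime. By the other two clauses, $\Gamma$ is closed and saturated.
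\end{proof}

\subsection{Soundness}\label{app:soundness}

\begin{proof}[Proof of Proposition \ref{prop:soundness}]
The knowledge axioms are the standard ones, and the fixed point axioms follow from the definitions. The reduction axioms are verified in \cite[Section 4.4]{KP}, by arguments which do not depend on the form of $\phi$, $\psi$ or the preconditions. Monotonicity for $\dm\alpha$ preserves validity because updates of models are models.

\medskip\noindent\emph{The $\omega$-rules.} The set $\val{\dm\sigma\chi}$ is the inverse image of the extension of $\chi$ in the iterated update, under a partial map with domain $\val{P_\sigma}$. So $\dm\sigma$ preserves unions and nonempty intersections. Likewise $\Diamond_\pi$ preserves unions, while $\Box_\pi$, $\theta\to(\cdot)$ and $\theta\vee(\cdot)$ preserve intersections. Finally, $(\cdot)\to\theta$ turns unions into intersections. Hence $\val Z=\bigcap_n\val{Z_n}$ in every model, for each limit arising from (M1) or (J1).

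\medskip\noindent\emph{The naming rules.} Suppose that $Z=\Phi(\xi)$ is not valid, where $\xi$ is $\Box_\pi\Box_a\phi$ or $\Diamond_\pi\Diamond_a\phi\to\theta$, and let $q$ not occur in $Z$. By Proposition \ref{prop:unravel}, $Z$ fails at a point $(t_0,d)$ of an expanding model. Induction on $\Phi$ gives $t_1\geq t_0$ such that $\xi$ fails at $(t_1,d)$, with the following property. After any change in the valuation of $q$, if a formula $\xi'$ fails at $(t_1,d)$, then $\Phi(\xi')$ fails at $(t_0,d)$.

Let $\pi=a_1q_1\cdots a_nq_n$. Individuals, edges and truth persist to later worlds. So there are a single world $t\geq t_1$ and individuals with
\[
d\,R_{t,a_1}\,d_1\,R_{t,a_2}\cdots R_{t,a_n}\,d_n\,R_{t,a}\,e
\]
such that each $q_i$ holds at $(t,d_i)$, and such that:
\begin{itemize}
\item in the first case, $\phi$ fails at $(t,e)$;
\item in the second case, $\phi$ holds at $(t,e)$ and $\theta$ fails at $(t,d)$.
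\end{itemize}
Redefine $V(q):=\{(t',e)\mid e\in D_{t'}\}$. For all $t'\geq t$ and all formulas $\chi$, each of $\Diamond_{\pi aq}\chi$ and $\Box_{\pi aq}\chi$ now holds at $(t',d)$ iff $\chi$ holds at $(t',e)$. So $N_\Sigma(\pi aq)$ holds at $(t,d)$. In the first case $X_q$ fails at $(t_1,d)$, and in the second $Y_q\to\theta$ does. In either case $Z_q$ fails at $(t_0,d)$.
\end{proof}

\end{document}
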